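\documentclass[11pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{{\rm dist}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oh}{\widehat{\omega}}
\newcommand{\Dh}{\widehat{\Delta}}

\title[Equidistribution of inverse images of currents]{A short proof of equidistribution for inverse images\\ of positive closed currents on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{equidistribution, positive closed current, local multiplicity, Green potential}

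\begin{document}

\begin{abstract}
We give a short proof of Ahn's theorem: if $f$ is a surjective endomorphism of a compact K\"ahler manifold whose dynamical degrees satisfy $d_{p-1}<d_p$, then $d_p^{-n}(f^n)^*(S-\alpha_S)$ tends to $0$ exponentially fast whenever the positive closed $(p,p)$-current $S$ is smooth near a certain invariant analytic set $E$ and $\alpha_S$ is a smooth form in its class. The proof shows that one can take for $E$ the set where the asymptotic multiplicity of $f$ is at least $d_p/d_{p-1}$, and that $S$ only has to be bounded near $E$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $k\ge2$ and $f$ is a holomorphic map of $X$ onto itself. We write $d_p$ for the $p$-th dynamical degree of $f$, that is, the spectral radius of $f^*$ on $H^{p,p}(X,\C)$. Thus $d_0=1$ and $d_k$ is the topological degree. The sequence $(d_p)$ is log-concave \cite{Gromov}, so all its terms are at least $1$.
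\medskip

Our purpose is to give a short proof of the following theorem of Ahn.

\begin{theorem}[Theorem 1.1 in \cite{Ahn24}]\label{thm:main}
Suppose that $1\le p\le k$ and $d_{p-1}<d_p$. Then $f$ has an invariant analytic set $E\ne X$, possibly empty, with the following property. Let $S$ be a positive closed $(p,p)$-current which is smooth near $E$, and let $\alpha_S$ be a smooth closed $(p,p)$-form cohomologous to $S$. Then there are $c>0$ and $0<\rho<1$ such that
\[
\left|\langle d_p^{-n}(f^n)^*(S-\alpha_S),\varphi\rangle\right|\le c\rho^n\|\varphi\|_{C^2}
\]
for all $n$ and all smooth $(k-p,k-p)$-forms $\varphi$.
\end{theorem}

On $\P^k$, exponential equidistribution is due to Dinh--Sibony for $p=k$ \cite{DS10} and to Taflin for $p=1$ \cite{Taflin}. In arbitrary bidegree, generic maps were treated in \cite{DS09}, and Theorem \ref{thm:main} was proved for $\P^k$ in \cite{Ahn16}. See \cite{Ahn18} for weaker hypotheses near $E$.
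\smallskip

On compact K\"ahler manifolds, see \cite{DS10-1}, \cite{DS10-2} for automorphisms and \cite{DNV}, \cite{AV} for correspondences. The recent works of Vergamini \cite{Vergamini} and Luo--Vergamini \cite{LV} deduce equidistribution from a Skoda-type inequality and the regularity of the superpotentials of pushed-forward test forms. Their equidistribution theorems concern automorphisms, generic maps of $\P^k$ and correspondences of small multiplicity, where no set $E$ occurs.
\medskip

We will prove a more precise statement. Let $\mu_n(x)$ be the local multiplicity of $f^n$ at $x$. For $a\in X$ and $\delta>1$, put
\[
\mu_-(a):=\limsup_{n\to\infty}\ \max_{f^n(x)=a}\mu_n(x)^{1/n}\qquad\textrm{and}\qquad E_\delta:=\{\mu_-\ge\delta\}.
\]

\begin{theorem}\label{thm:precise}
Let $1\le p\le k$ and $\delta>1$. Then $E_\delta$ is a proper analytic subset of $X$ with $f(E_\delta)=E_\delta$. There are $1<\delta'<\delta$ and, for each open set $W\supset E_\delta$, a constant $c_W>0$ with the following property. If $M\ge0$ and $S$ is a positive closed $(p,p)$-current with $S\le M\omega^p$ on $W$, then
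\[
\left|\langle (f^n)^*(S-\alpha_S),\varphi\rangle\right|\le c_W\,(M+\|\alpha_S\|_\infty)\,(\delta' d_{p-1})^n\,\|\varphi\|_{C^2}
\]
for all $\alpha_S$, $n$ and $\varphi$ as in Theorem \ref{thm:main}.
\end{theorem}

Theorem \ref{thm:main} follows by taking $\delta=d_p/d_{p-1}$, $E=E_\delta$ and $\rho=\delta'/\delta$.
\medskip

The proof in \cite{Ahn24} follows the scheme of \cite{DS09} and \cite{Ahn16}. The test current is regularized after each of the $n$ push-forwards, and each error is estimated on three regions of $X$. This requires a quantitative regularization of currents, cut-off functions adapted to the critical values, and a second cocycle which controls their singularities.

We use none of these, and no superpotentials. The Green potential kernel bounds the pairing by the integral of $|\log\dist(x,y)|$ against one positive measure on $X\times X$, whose mass is at most about $d_{p-1}^n$. To control this measure near the diagonal, we dominate $(f^n)_*\omega$ by means of one quasi-plurisubharmonic function $v_n$. Away from $E_\delta$, it is H\"older continuous with exponent at least of order $\delta^{-n}$. We localize $v_n$ by taking a maximum, so that all currents stay positive and closed. A single integration by parts then shows that the logarithm can be truncated at a height of order $n\delta^n$.
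\smallskip

Several ingredients are borrowed. Proposition \ref{prop:E} is essentially due to Dinh \cite{Dinh09}, after Favre \cite{Favre}. Lemma \ref{lem:loj}, and the idea of iterating it along backward orbits, come from \cite{DS10}. We include short proofs of both results. Truncating a logarithmic singularity and integrating by parts against a mollified H\"older potential is a device of \cite[Section 2.3]{DS09} and \cite{DNS}, also used in \cite{Ahn24}. The principle that a H\"older constant costs only its logarithm underlies \cite{DS10}, \cite{DS10-2}, \cite{Vergamini} and \cite{LV}. Our contribution is to apply these ideas once, directly to $f^n$, through the localized function $v_n$.
\smallskip

We remark that our set $E$ is contained in the one of \cite{Ahn24}, and that it is empty for automorphisms. The threshold $d_p/d_{p-1}$ cannot be raised in general. Indeed, let $f(z,w)=(z^2,w)$ on $\P^1\times\P^1$ and $p=1$. Then $d_1/d_0=2$ and $E_\delta=\emptyset$ for $\delta>2$. The current $S=[z=0]$ is fixed by $\frac12f^*$, whereas the normalized pull-backs of the Fubini--Study form of the first factor tend to a current carried by $\{|z|=1\}$.
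\medskip

\noindent
\textbf{Notation.} We fix $p$ and $\delta$, and write $q:=k-p+1$ and $E:=E_\delta$. We scale $\omega$ so that $X$ has diameter at most $1$, and set $\dist(\cdot,\emptyset):=1$. The number $L\ge1$ is a Lipschitz constant of $f$, and $dd^c=\frac{i}{\pi}\partial\overline\partial$. The constants implied by $\lesssim$ may depend on $X$, $f$, $\delta$, $W$ and the charts in use, but never on $n$, $\eps$, $S$, $M$, $\alpha_S$ or $\varphi$.

\section{Preliminaries}

\subsection{Currents and their inverse images}\label{sec:currents}
Standard facts on currents and analytic sets can be found in \cite{Demailly}. Let $\Cc_p$ be the set of positive closed $(p,p)$-currents on $X$. The mass $\|S\|:=\langle S,\omega^{k-p}\rangle$ of $S\in\Cc_p$ bounds the norm of its class $\{S\}$ up to a constant, and $\|S\|\lesssim\|\alpha_S\|_\infty$. The positive forms by which we multiply currents will all be strongly positive, so the products are positive.
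\smallskip

Since $f_*f^*=d_k\,{\rm id}$ in cohomology, $f^*$ is bijective on $H^{1,1}(X,\R)$. By the $dd^c$-lemma, $\omega=f^*\omega'+dd^ch$ for a smooth real closed $(1,1)$-form $\omega'$ and a smooth real function $h$. Hence, for some $C_0\ge1$,
\begin{equation}\label{eq:h}
\omega\le C_0f^*\omega+dd^ch.
\end{equation}
As $\{\omega\}=f^*\{\omega'\}$, a positive-dimensional component of a fiber of $f$ would have volume zero. So $f$ is a ramified covering of degree $d_k$, as is well known.

We need two qualitative results. The second one gives a meaning to $(f^n)^*S$.

\begin{theorem}[Theorem 1.1 in \cite{DS04}]\label{thm:reg}
For every $S\in\Cc_p$ there are smooth forms $S_j^\pm\in\Cc_p$ such that $\|S_j^\pm\|\lesssim\|S\|$ uniformly in $j$ and $S_j^+-S_j^-\to S$ weakly.
\end{theorem}

\begin{theorem}[Theorem 1.1 in \cite{DS07}]
If $g:X\to X$ is holomorphic with finite fibers, the pull-back of smooth forms extends to an additive and weakly continuous operator $g^*:\Cc_p\to\Cc_p$.
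\end{theorem}

In Theorem \ref{thm:reg}, we always pass to a subsequence such that $S_j^\pm$ converge to currents $S^\pm$. Then $S^+=S+S^-\ge S$ and $(f^n)^*(S_j^+-S_j^-)\to(f^n)^*S$ for each $n$.

\subsection{The Green potential kernel}
Let $\pi:Y\to X\times X$ be the blow-up of the diagonal $\Delta$, let $\Dh$ be the exceptional divisor, and let $\Pi_1,\Pi_2:Y\to X$ be the two projections. We identify $Y\setminus\Dh$ with $(X\times X)\setminus\Delta$. The following facts are recalled in \cite[Section 2.1]{DS10-1}; the last one is due to Gillet--Soul\'e \cite{GS}, see also \cite{BGS}.
\begin{itemize}
\item $Y$ is K\"ahler, and the maps $\Pi_i$ and their restrictions to $\Dh$ are submersions.
\item $[\Delta]$ is cohomologous to a real $(k,k)$-form $\alpha_\Delta$ which is a finite sum of products $\beta(x)\wedge\beta'(y)$ of smooth closed forms.
\item There is a smooth real closed $(k-1,k-1)$-form $\eta$ on $Y$ such that $[\Dh]\wedge\eta$ is cohomologous to $\pi^*\alpha_\Delta$ and $\pi_*([\Dh]\wedge\eta)=[\Delta]$.
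\end{itemize}

Write $[\Dh]=\gamma+dd^cu$ with $\gamma$ smooth and $u\le-1$. Fix a K\"ahler form $\oh\ge\gamma$ on $Y$, so that $dd^cu\ge-\oh$. Near a point of $\Dh$ there are coordinates $(y,\zeta)$ in which $\Pi_i(y,\zeta)=y$ and $u-\log|\zeta_1|$ is smooth. Consequently, $(\Pi_i)_*(u\Psi)$ is smooth for every smooth form $\Psi$ on $Y$.

Choose a smooth real form $\eta'$ with $dd^c\eta'=\gamma\wedge\eta-\pi^*\alpha_\Delta$ and put $K:=u\eta+\eta'$. Then $dd^c\pi_*K=[\Delta]-\alpha_\Delta$. By Stokes' theorem the kernel $\alpha_\Delta$ annihilates exact forms, so
\begin{equation}\label{eq:green}
T=dd^c(\Pi_2)_*(K\wedge\Pi_1^*T)\quad\textrm{for every smooth exact $(p,p)$-form $T$.}
\end{equation}

For $0<\eps\le1$, define
\[
w_\eps:=\max(u,2k\log\eps)-u.
\]
Then $w_1=|u|$ and
\begin{equation}\label{eq:w}
0\le w_\eps\le|u|\le w_\eps+2k|\log\eps|.
\end{equation}
Both $u$ and $\max(u,2k\log\eps)$ are $\oh$-plurisubharmonic. Thus $dd^cw_\eps$ is the difference of two positive closed currents in the class $\{\oh\}$. In the above coordinates, $w_\eps\le\log^+(C\eps^{2k}/|\zeta_1|)$ for a constant $C$. Integrating in $\zeta_1$, we get for each fixed smooth form $\Psi$ on $Y$
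\begin{equation}\label{eq:fiber}
\|(\Pi_i)_*(w_\eps\Psi)\|_\infty\lesssim\eps^{4k},\qquad i=1,2.
\end{equation}

\section{Local multiplicities of the iterates}\label{sec:mult}

For a ramified covering $g:X\to X$ and an integer $l\ge1$, let $Z_l(g)\subset X^{l+1}$ be the closure of the set of $(l+1)$-tuples of distinct points with the same image. It is a union of irreducible components of $\{g(x_0)=\cdots=g(x_l)\}$, so it is analytic. The multiplicity of $g$ at $x$ exceeds $l$ exactly when $(x,\ldots,x)\in Z_l(g)$. In particular, the sets $\{\mu_n\ge t\}$ are analytic. We also have $\mu_n\le d_k^n$ and $\mu_{n+l}(x)=\mu_n(x)\mu_l(f^n(x))$.

\begin{proposition}[cf. \cite{Dinh09}]\label{prop:E}
The set $E$ is a proper analytic subset of $X$ and $f(E)=E$. Moreover, there are $C_1\ge1$ and $1<\delta_0<\delta$ such that $\mu_n(x)\le C_1\delta_0^n$ whenever $f^n(x)\notin E$.
\end{proposition}

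\begin{proof}
Let $V:=\bigcap_{j\ge1}\{\mu_j\ge\delta^j\}$. A decreasing sequence of analytic subsets of $X$ is stationary, so $V$ is already defined by the conditions with $j\le j_0$, for some $j_0$. It is an analytic subset of the critical set of $f$. Since multiplicities are integers, there is $1<\delta_0<\delta$ such that every $x\notin V$ satisfies $\mu_j(x)\le\delta_0^j$ for some $1\le j\le j_0$. Cut an orbit into consecutive blocks of this kind until fewer than $j_0$ steps remain. This gives
\begin{equation}\label{eq:blocks}
\mu_n(x)\le d_k^{j_0}\delta_0^n\quad\textrm{if }x,f(x),\ldots,f^{n-1}(x)\notin V.
\end{equation}

Fix $J\ge1$ with $\delta^{J+1}>d_k^{j_0+1}\delta_0^J$. Every $x\in V$ returns to $V$ within $J$ steps: otherwise \eqref{eq:blocks}, applied to $f(x)$, would give $\mu_{J+1}(x)<\delta^{J+1}$. Hence $V':=\bigcup_{i\ge0}f^i(V)$ equals $\bigcup_{0\le i<J}f^i(V)$, which is a proper analytic subset of $X$. The analytic sets $f^n(V')$ decrease. So they are all equal to one set $E'$ from some index $n_0$ on, and $f(E')=E'$.

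If $f^n(x)\notin E'$, then $f^i(x)\notin V$ for $0\le i\le n-n_0$, and \eqref{eq:blocks} gives $\mu_n(x)\le d_k^{j_0+n_0}\delta_0^n$. In particular, $\mu_-\le\delta_0$ outside $E'$. A point of $E'$ lies in $f^n(V)$ for infinitely many $n$, so $\mu_-\ge\delta$ on $E'$. Therefore $E'=E$.
\end{proof}

From now on, we fix integers $m\ge1$ and $\kappa\ge2$ with $C_1\delta_0^m\le\kappa<\delta^m$, and we put $\kappa_n:=\kappa^{\lceil n/m\rceil}$. Each map $g\in\{f,f^2,\ldots,f^m\}$ has multiplicity at most $\kappa$ outside $g^{-1}(E)$.

\section{H\"older continuity}

We use the classical \L ojasiewicz inequality \cite[Chapter IV]{Loj}: if $Z$ and $Z'$ are analytic subsets of a compact complex manifold, there are $c,N'>0$ such that $\dist(\xi,Z')\ge c\,\dist(\xi,Z\cap Z')^{N'}$ for all $\xi\in Z$.

\begin{lemma}[cf. Section 4 in \cite{DS10}]\label{lem:loj}
There are $C_2,N\ge1$ such that for $g\in\{f,\ldots,f^m\}$, $z\in X$ and $a\in X\setminus E$,
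\[
\dist(z,g^{-1}(a))^\kappa\le C_2\,\dist(a,E)^{-N}\dist(g(z),a).
\]
\end{lemma}

\begin{proof}
Let $D$ be the degree of $g$. We first show that, counting preimages with multiplicity,
\begin{equation}\label{eq:product}
\prod_{b\in g^{-1}(a)}\dist(z,b)\lesssim\dist(g(z),a)\quad\textrm{for all }z,a\in X.
\end{equation}
By compactness, it suffices to work near a point $(z_0,g(z_0))$. Choose small coordinate neighborhoods $U$ of $z_0$ and $U'$ of $g(z_0)$ such that $g:U\to U'$ is a ramified covering. For a linear form $\ell$ of norm $1$ on $\C^k$, the function
\[
P_\ell(z,a):=\prod_{b\in g^{-1}(a)\cap U}\ell(z-b)
\]
is holomorphic on $U\times U'$, is bounded independently of $\ell$, and vanishes when $a=g(z)$. By Cauchy's estimates, $|P_\ell(z,a)|\lesssim|g(z)-a|$ near $(z_0,g(z_0))$, uniformly in $\ell$. Given $(z,a)$, we can choose $\ell$ with $|\ell(z-b)|\ge c|z-b|$ for all these $b$, where $c>0$ depends only on $k$ and $D$. Indeed, for $c$ small, each condition excludes less than a fraction $1/D$ of the unit sphere. The factors with $b\notin U$ are at most $1$, so \eqref{eq:product} follows.

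Next, apply the \L ojasiewicz inequality to $Z=Z_\kappa(g)$ and $Z'=\{(x,\ldots,x):x\in X\}$. If $(x,\ldots,x)\in Z$, then $g(x)\in E$. As $g$ is Lipschitz, a tuple $\xi$ of $\kappa+1$ distinct points of $g^{-1}(a)$ satisfies $\dist(\xi,Z\cap Z')\gtrsim\dist(a,E)$, and hence $\dist(\xi,Z')\gtrsim\dist(a,E)^{N'}$. So, for a small constant $0<c'\le1$, at most $\kappa$ distinct points of $g^{-1}(a)$ lie within distance $r:=c'\dist(a,E)^{N'}$ of $z$. If $a$ is a regular value, the product in \eqref{eq:product} is therefore at least $r^D\dist(z,g^{-1}(a))^\kappa$. This proves the lemma for regular values, and the general case follows by passing to the limit.
\end{proof}

\begin{proposition}\label{prop:v}
There are a constant $A\ge2$ and continuous functions $v_n:X\to[-1,1]$, $n\ge1$, smooth outside the critical values of $f^n$, such that
\begin{enumerate}
\item $(f^n)_*\omega\le A^n(\omega+dd^cv_n)$ on $X$;
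\item $|v_n(a)-v_n(b)|\le\dist(a,E)^{-N}\dist(a,b)^{1/\kappa_n}$ for $a\in X\setminus E$ and $b\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $D:=d_k^n$ and $h_n:=\sum_{j=0}^{n-1}C_0^j\,h\circ f^j$. Both $\|h_n\|_\infty$ and $\Lip(h_n)$ grow at most exponentially. Iterating \eqref{eq:h} gives $\omega\le C_0^n(f^n)^*\omega+dd^ch_n$, and so
\[
(f^n)_*\omega\le C_0^nD\,\omega+dd^cH_n,\qquad\textrm{where}\quad H_n(a):=\sum_{f^n(z)=a}\mu_n(z)h_n(z).
\]
The function $H_n$ is continuous, and it is smooth outside the critical values of $f^n$. For $A$ large, $v_n:=A^{-n}H_n$ satisfies $|v_n|\le1$ and (1).

For (2), fix $a\notin E$ and put $Q:=C_2L^{nN}\dist(a,E)^{-N}\ge1$. We claim that
\begin{equation}\label{eq:iterated}
\dist(z,f^{-n}(a))\le Q\,\dist(f^n(z),a)^{1/\kappa_n}\quad\textrm{for all }z\in X.
\end{equation}
Write $f^n=g_1\circ\cdots\circ g_l$ with $l=\lceil n/m\rceil$ and $g_i\in\{f,\ldots,f^m\}$. Set $z_l:=z$ and $z_{i-1}:=g_i(z_i)$. Starting from $a_0:=a$, let $a_i$ be a point of $g_i^{-1}(a_{i-1})$ closest to $z_i$. Since $E$ is invariant, $\dist(a_i,E)\ge L^{-n}\dist(a,E)$. By Lemma \ref{lem:loj}, the numbers $s_i:=\dist(z_i,a_i)$ satisfy $s_i^\kappa\le Qs_{i-1}$. As $\kappa\ge2$, induction gives $s_i\le Qs_0^{1/\kappa^i}$, which proves \eqref{eq:iterated}.

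Now let $U$ be the open metric ball with center $a$ and radius $r>\dist(a,b)$. By \eqref{eq:iterated}, $f^{-n}(U)$ is covered by $D$ balls of radius $Qr^{1/\kappa_n}$. So its connected components have diameter at most $2DQr^{1/\kappa_n}$. Each component is a ramified covering of $U$, and thus contains as many preimages of $a$ as of $b$, counted with multiplicity. Pairing them, we obtain
\[
|H_n(a)-H_n(b)|\le2D^2\,\Lip(h_n)\,Q\,r^{1/\kappa_n}.
\]
Letting $r$ decrease to $\dist(a,b)$ gives (2), if $A$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:precise}}

Let $\lambda_n$ be the operator norm of $(f^n)^*$ on $H^{p-1,p-1}(X,\C)$. We have $\lambda_n\ge1$ and $\lambda_n^{1/n}\to d_{p-1}$. The current $R_n:=(f^n)_*(\omega^q)$ is a strongly positive form with $L^1$ coefficients, smooth outside the critical values of $f^n$. For $S\in\Cc_p$, consider the positive measure
\[
\nu_{S,n}:=\oh^{k-1}\wedge S(x)\wedge R_n(y)\qquad\textrm{on }(X\times X)\setminus\Delta.
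\]
It is well defined because $S(x)\wedge R_n(y)$ is a tensor product and $\oh$ is smooth off $\Delta$.

By a \emph{coordinate ball} $B$, we mean the unit ball of a chart of $X$ which contains the closed ball of radius $3$. We write $tB$ for the concentric ball of radius $t$, and
\[
\osc_B(v,\eps):=\sup\{|v(a)-v(b)|:\ a,b\in3B,\ |a-b|\le\eps\}.
\]
The following estimates will be proved in Section \ref{sec:estimates}.

\begin{proposition}\label{prop:estimates}
Fix a coordinate ball $B$. For $S\in\Cc_p$, $n\ge1$ and $0<\eps<1/2$, we have
\begin{gather}
\int d\nu_{S,n}\lesssim\lambda_n\|S\|,\qquad\int|u|\,d\nu_{\omega^p,n}\lesssim\lambda_n,\label{eq:mass}\\
\int_{X\times B}w_\eps\,d\nu_{S,n}\lesssim A^{qn}\big(\eps+\osc_B(v_n,\eps)\big)\|S\|.\label{eq:tail}
\end{gather}
\end{proposition}

We first reduce the theorem to a bound for one integral.

\begin{lemma}\label{lem:reduction}
For every $S\in\Cc_p$ and $n\ge1$,
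\[
|\langle(f^n)^*(S-\alpha_S),\varphi\rangle|\lesssim\|\varphi\|_{C^2}\Big(\int|u|\,d\nu_{S,n}+\lambda_n\|\alpha_S\|_\infty\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is real and $\|\varphi\|_{C^2}\le1$. Put $\Phi:=(f^n)_*(dd^c\varphi)$. For a large constant $C$, the forms $C|u|\,\oh^{k-1}\pm K$ and $CR_n\pm\Phi$ are strongly positive. Hence, for $S'\in\Cc_p$ and for a smooth $(p,p)$-form $\alpha$, we have the following inequalities of measures off $\Delta$:
\begin{equation}\label{eq:domination}
|K\wedge S'(x)\wedge\Phi(y)|\lesssim|u|\,\nu_{S',n},\qquad|K\wedge\alpha(x)\wedge\Phi(y)|\lesssim\|\alpha\|_\infty|u|\,\nu_{\omega^p,n}.
\end{equation}

Take $S_j^\pm$ as in Subsection \ref{sec:currents}. Adding small harmonic forms to $\alpha_S$, we get smooth closed forms $\alpha_j$, converging uniformly to $\alpha_S$, such that $T_j:=S_j^+-S_j^--\alpha_j$ is exact. By \eqref{eq:green} and Fubini's theorem,
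\[
\langle(f^n)^*T_j,\varphi\rangle=\int K\wedge T_j(x)\wedge\Phi(y).
\]
Let $0\le\psi\le1$ be a smooth function with compact support in $(X\times X)\setminus\Delta$, equal to $1$ on $\{u\ge4k\log\eps\}$. Then $(1-\psi)|u|\le2w_\eps$. With $S_j':=S_j^++S_j^-+\|\alpha_j\|_\infty\omega^p$, we get from \eqref{eq:domination}
\[
|\langle(f^n)^*T_j,\varphi\rangle|\lesssim\Big|\int\psi K\wedge T_j(x)\wedge\Phi(y)\Big|+\int w_\eps\,d\nu_{S_j',n}.
\]
Since $\psi K$ is smooth on $X\times X$, the first integral converges as $j\to\infty$ to the same integral with $S-\alpha_S$ in place of $T_j$. By \eqref{eq:domination} and \eqref{eq:mass},
\[
|\langle(f^n)^*(S-\alpha_S),\varphi\rangle|\lesssim\int|u|\,d\nu_{S,n}+\lambda_n\|\alpha_S\|_\infty+\sup_j\int w_\eps\,d\nu_{S_j',n}.
\]
Keep $n$ fixed and let $\eps\to0$. The masses of the $S_j'$ are bounded and $v_n$ is uniformly continuous on $X$. So the last term tends to $0$, by \eqref{eq:tail} applied to finitely many balls covering $X$.
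\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
The assertions about $E$ are in Proposition \ref{prop:E}, and the estimate is trivial for $n=0$. Choose an open set $W'$ with $E\subset W'\Subset W$. Cover $X\setminus W'$ by finitely many coordinate balls $B$ such that $\overline{3B}\cap E=\emptyset$. For these balls, Proposition \ref{prop:v} gives $\osc_B(v_n,\eps)\lesssim\eps^{1/\kappa_n}$. So, by \eqref{eq:tail},
\[
\int_{X\times(X\setminus W')}w_\eps\,d\nu_{S,n}\lesssim A^{qn}\eps^{1/\kappa_n}\|S\|.
\]
The function $u$ is bounded on $(X\setminus W)\times W'$. Hence there is $0<\eps_0<1/2$ such that $w_\eps$ vanishes on this set for $\eps\le\eps_0$. For such $\eps$, the hypothesis $S\le M\omega^p$ on $W$ and \eqref{eq:mass} give
\[
\int_{X\times W'}w_\eps\,d\nu_{S,n}\le M\int|u|\,d\nu_{\omega^p,n}\lesssim M\lambda_n.
\]
Together with \eqref{eq:w} and \eqref{eq:mass}, these two bounds yield
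\[
\int|u|\,d\nu_{S,n}\lesssim|\log\eps|\,\lambda_n\|S\|+A^{qn}\eps^{1/\kappa_n}\|S\|+M\lambda_n.
\]
Take $\eps:=\eps_0A^{-qn\kappa_n}$. Then $A^{qn}\eps^{1/\kappa_n}\le1$ and $|\log\eps|\lesssim n\kappa_n$. By Lemma \ref{lem:reduction},
\[
|\langle(f^n)^*(S-\alpha_S),\varphi\rangle|\lesssim n\kappa_n\lambda_n\,(M+\|\alpha_S\|_\infty)\,\|\varphi\|_{C^2}.
\]
Since $(n\kappa_n\lambda_n)^{1/n}\to\kappa^{1/m}d_{p-1}$, the theorem holds for any $\delta'$ with $\kappa^{1/m}<\delta'<\delta$.
\end{proof}

\section{Estimates of $\nu_{S,n}$}\label{sec:estimates}

In this section we prove Proposition \ref{prop:estimates}. With the notation of Subsection \ref{sec:currents}, we have $\nu_{S,n}\le\nu_{S^+,n}$, and $\nu_{S_j^+,n}\to\nu_{S^+,n}$ weakly on $(X\times X)\setminus\Delta$. The integral of a non-negative continuous function over an open set is lower semicontinuous under such limits. So we may assume that $S$ is smooth. Then
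\[
\Theta:=\oh^{k-1}\wedge\Pi_1^*S
\]
is a smooth positive closed form on $Y$, and $\nu_{S,n}$ is given by the $L^1$ form $\Theta\wedge\Pi_2^*R_n$.

\subsection{Estimates of the mass}
The form $(\Pi_2)_*\Theta$ is smooth, closed and of bidegree $(p-1,p-1)$. Its class depends linearly on $\{S\}$. Therefore
\[
\int d\nu_{S,n}=\int_X(f^n)^*\big((\Pi_2)_*\Theta\big)\wedge\omega^q\lesssim\lambda_n\|S\|.
\]
By \eqref{eq:fiber} with $\eps=1$, the form $(\Pi_2)_*(|u|\,\oh^{k-1}\wedge\Pi_1^*\omega^p)$ is bounded. Hence
\[
\int|u|\,d\nu_{\omega^p,n}\lesssim\|R_n\|=\int_X(f^n)^*\omega^{p-1}\wedge\omega^q\lesssim\lambda_n.
\]
This proves \eqref{eq:mass}.

\subsection{Estimate near the diagonal}
Fix a smooth function $\chi$ on $X$, equal to $1$ on $B$ and to $-1$ outside $2B$. Put
\[
v:=\max(v_n+\chi,0).
\]
Since $|v_n|\le1$, we have $v=v_n+1$ on $B$ and $v=0$ outside $2B$. Since $dd^cv_n\ge-\omega$, we have $dd^cv\ge-C\omega$ with $C$ depending only on $\chi$.

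For $0<t\le\eps$, let $v^{(t)}$ be the convolution of $v$, in the chart, with a standard mollifier of radius $t$. It has compact support in $3B$, and we extend it by $0$. On $3B$, the form $\omega$ is comparable to the Euclidean K\"ahler form. So there is $c_B\ge1$, independent of $n$ and $t$, such that the smooth closed forms $\theta_t:=c_B\omega+dd^cv^{(t)}$ on $X$ satisfy, uniformly in $t$,
\begin{equation}\label{eq:theta}
0\le\theta_t\lesssim t^{-2}\omega\qquad\textrm{and}\qquad\|v^{(t)}-v\|_\infty\lesssim\eps+\osc_B(v_n,\eps).
\end{equation}
Define
\[
I(t):=\int_Yw_\eps\,\Theta\wedge\Pi_2^*(\theta_t^q).
\]

Near a regular value of $f^n$, let $\omega_i$ denote the pull-backs of $\omega$ by the inverse branches of $f^n$. By Proposition \ref{prop:v}, at every regular value in $B$ we have
\[
R_n=\sum_i\omega_i^q\le\Big(\sum_i\omega_i\Big)^q\le A^{qn}(c_B\omega+dd^cv_n)^q=A^{qn}\lim_{t\to0}\theta_t^q.
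\]
Fatou's lemma then gives
\begin{equation}\label{eq:fatou}
\int_{X\times B}w_\eps\,d\nu_{S,n}\le A^{qn}\liminf_{t\to0}I(t).
\end{equation}

For $t=\eps$, we use \eqref{eq:theta}, \eqref{eq:fiber} and $q\le k$ to get
\begin{equation}\label{eq:Ieps}
I(\eps)\lesssim\eps^{-2q}\big\langle S,(\Pi_1)_*(w_\eps\,\oh^{k-1}\wedge\Pi_2^*\omega^q)\big\rangle\lesssim\eps^{4k-2q}\|S\|\le\eps\|S\|.
\end{equation}

For $t<\eps$, write
\[
\theta_t^q-\theta_\eps^q=dd^c(v^{(t)}-v^{(\eps)})\wedge\Sigma,\qquad\textrm{where}\quad\Sigma:=\sum_{i=0}^{q-1}\theta_t^i\wedge\theta_\eps^{q-1-i}.
\]
The form $\Sigma$ is smooth, closed, strongly positive and cohomologous to $q\,c_B^{q-1}\omega^{q-1}$. Integration by parts gives
\[
I(t)-I(\eps)=\big\langle dd^cw_\eps,\ \Theta\wedge\Pi_2^*\big((v^{(t)}-v^{(\eps)})\Sigma\big)\big\rangle.
\]
Recall that $dd^cw_\eps$ is the difference of two positive closed currents in $\{\oh\}$. The product of either of them with $\Theta\wedge\Pi_2^*\Sigma$ is a positive measure. Its mass is computed in cohomology, and equals
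\[
q\,c_B^{q-1}\big\langle S,(\Pi_1)_*(\oh^k\wedge\Pi_2^*\omega^{q-1})\big\rangle\lesssim\|S\|.
\]
By \eqref{eq:theta}, we obtain $|I(t)-I(\eps)|\lesssim(\eps+\osc_B(v_n,\eps))\|S\|$ uniformly in $t$. With \eqref{eq:fatou} and \eqref{eq:Ieps}, this proves \eqref{eq:tail}. The proofs of Proposition \ref{prop:estimates} and of Theorems \ref{thm:precise} and \ref{thm:main} are complete. \hfill$\square$

\section{Green currents}

For completeness, we deduce the convergence towards the Green current stated in \cite{Ahn24}.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, suppose that $d_p$ is a simple eigenvalue of $f^*$ on $H^{p,p}(X,\C)$ and the only one of maximal modulus. Then $d_p^{-n}(f^n)^*\omega^p$ converges to a non-zero current $T^+$. For every $S\in\Cc_p$ smooth near $E$, the currents $d_p^{-n}(f^n)^*S$ converge exponentially fast to $c_ST^+$, where $c_S=\lim_{n\to\infty}d_p^{-n}\|(f^n)^*S\|/\|T^+\|$.
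\end{corollary}

\begin{proof}
Let $G:=d_p^{-1}f^*$ on $H^{p,p}(X,\C)$. Its powers converge exponentially fast to a projection $G_\infty$ of rank one. Let $P_n$ send a class with harmonic representative $\alpha$ to $d_p^{-n}(f^n)^*\alpha$, viewed as a functional on $C^2$ forms. Theorem \ref{thm:main} with $S=0$ applies to any smooth exact $(p,p)$-form, so $\|P_{n+1}-P_nG\|\lesssim\rho^n$. The identity
\[
P_n=P_0G^n+\sum_{j=0}^{n-1}(P_{j+1}-P_jG)\,G^{n-1-j}
\]
shows that $P_n$ converges exponentially fast to an operator $P_\infty$ which factors through $G_\infty$. The class of $P_\infty\{\alpha\}$ is $G_\infty\{\alpha\}$, so $P_\infty$ has rank one. By Theorem \ref{thm:main}, $d_p^{-n}(f^n)^*S$ converges exponentially fast to $P_\infty\{S\}$. Every smooth real $(p,p)$-form lies between two multiples of $\omega^p$, so $T^+=P_\infty\{\omega^p\}$ cannot vanish. Thus $P_\infty\{S\}$ is a multiple of $T^+$, and comparing masses gives $c_S$.
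\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahn16} T. Ahn, Equidistribution in higher codimension for holomorphic endomorphisms of $\P^k$, \emph{Trans. Amer. Math. Soc.} 368 (2016), 3359--3388.

\bibitem{Ahn18} T. Ahn, Local regularity of super-potentials and equidistribution of positive closed currents on $\P^k$, arXiv:1607.03988.

\bibitem{Ahn24} T. Ahn, Inverse images of positive closed currents under holomorphic endomorphisms of compact K\"ahler manifolds, arXiv:2405.00607.

\bibitem{AV} T. Ahn and D.-V. Vu, Equidistribution for non-pluripolar currents on compact K\"ahler manifolds, arXiv:2309.12099.

\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, Heights of projective varieties and positive Green forms, \emph{J. Amer. Math. Soc.} 7 (1994), 903--1027.

\bibitem{Demailly} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.

\bibitem{Dinh09} T.-C. Dinh, Analytic multiplicative cocycles over holomorphic dynamical systems, \emph{Complex Var. Elliptic Equ.} 54 (2009), 243--251.

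\bibitem{DNS} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, Exponential estimates for plurisubharmonic functions and stochastic dynamics, \emph{J. Differential Geom.} 84 (2010), 465--488.

\bibitem{DNV} T.-C. Dinh, V.-A. Nguy\^en and D.-V. Vu, Super-potentials, densities of currents and number of periodic points for holomorphic maps, \emph{Adv. Math.} 331 (2018), 874--907.

\bibitem{DS04} T.-C. Dinh and N. Sibony, Regularization of currents and entropy, \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 959--971.

\bibitem{DS07} T.-C. Dinh and N. Sibony, Pull-back of currents by holomorphic maps, \emph{Manuscripta Math.} 123 (2007), 357--371.

\bibitem{DS09} T.-C. Dinh and N. Sibony, Super-potentials of positive closed currents, intersection theory and dynamics, \emph{Acta Math.} 203 (2009), 1--82.

\bibitem{DS10} T.-C. Dinh and N. Sibony, Equidistribution speed for endomorphisms of projective spaces, \emph{Math. Ann.} 347 (2010), 613--626.

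\bibitem{DS10-1} T.-C. Dinh and N. Sibony, Super-potentials for currents on compact K\"ahler manifolds and dynamics of automorphisms, \emph{J. Algebraic Geom.} 19 (2010), 473--529.

\bibitem{DS10-2} T.-C. Dinh and N. Sibony, Exponential mixing for automorphisms on compact K\"ahler manifolds, \emph{Contemp. Math.} 532 (2010), 107--114.

\bibitem{Favre} C. Favre, Multiplicity of holomorphic functions, \emph{Math. Ann.} 316 (2000), 355--378.

\bibitem{GS} H. Gillet and C. Soul\'e, Arithmetic intersection theory, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 72 (1990), 93--174.

\bibitem{Gromov} M. Gromov, Convex sets and K\"ahler manifolds, in \emph{Advances in differential geometry and topology}, World Scientific, 1990, 1--38.

\bibitem{Loj} S. \L ojasiewicz, \emph{Introduction to complex analytic geometry}, Birkh\"auser, 1991.

\bibitem{LV} M. Luo and M. Vergamini, Green currents of holomorphic correspondences on compact K\"ahler manifolds, arXiv:2603.06093.

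\bibitem{Taflin} J. Taflin, Equidistribution speed towards the Green current for endomorphisms of $\P^k$, \emph{Adv. Math.} 227 (2011), 2059--2081.

\bibitem{Vergamini} M. Vergamini, log-H\"older regularity of currents and equidistribution towards Green currents, arXiv:2510.00789.

\end{thebibliography}

\end{document}
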